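\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lvec}{\ensuremath{\lambda^{\mathrm{vec}}}}
\newcommand{\lcan}{\ensuremath{\lambda^{\mathrm{c}}}}
\newcommand{\lcap}{\ensuremath{\lambda^{\cap}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Zero}{\mathsf{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\sL}{\mathfrak{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\nf}{\operatorname{nf}}
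\newcommand{\FV}{\operatorname{FV}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Den}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}

\title{The Vectorial $\lambda$-Calculus with Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add one typing rule to the vectorial $\lambda$-calculus of Arrighi,
D\'iaz-Caro and Valiron and obtain full subject reduction for the whole
language, null vector included. The resulting system is the least extension
with this property. Adding intersections and an empty sum of types preserves
subject reduction, and the typable terms are then exactly the strongly
normalising ones. In both systems we determine exactly what the scalars in the
type of a closed term say about its normal form. In particular, every closed
term that has the type of a vector reduces to that vector.
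\end{abstract}

\section{Introduction}

\subsection{Linear combinations of programs}

Two families of $\lambda$-calculi allow programs to be added and scaled.
\begin{itemize}
\item Linear logic led to the differential $\lambda$-calculus~\cite{ER} and the
algebraic $\lambda$-calculus~\cite{Vaux}, in which application is linear in the
function only.
\item Quantum computation led to \emph{Lineal}~\cite{Lineal}, in which
application is bilinear. Its programs interfere: $r-r$ reduces to the null
vector $\zero$, which then disappears from sums.
\end{itemize}
Arrighi, D\'iaz-Caro and Valiron~\cite{ADV} gave the second language a
polymorphic type system, \lvec, in which types can be added and scaled as well.
The type of a program is meant to describe the linear combination that the
program computes.

\subsection{The problem}

Reduction does not preserve the types of \lvec. A term $t+t$ may be typed with
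two unrelated types of $t$, and $2\cdot t$ retains only one of them. A term
$t+\zero$ may have a summand $0\cdot R$ in its type, and $t$ loses it. For this
reason the main theorem of~\cite{ADV} is a weak form of subject reduction.

Noriega and D\'iaz-Caro~\cite{ND} later proved the standard form for a modified
language. They remove $\zero$ and the five reduction rules that mention it, so
that a cancelled term stays in the result with coefficient $0$. Here we keep the
terms of~\cite{ADV} and all sixteen of their reduction rules.

\subsection{Our contributions}

We start from the following rule, which we call \emph{cancellation}:
\begin{quote}
If $t:T$, and some term has both the types $R$ and $S$, then $t:T+R-S$.
\end{quote}
Let \lcan\ be \lvec\ with this rule. Let \lcap\ be the extension of \lcan\ with
intersections of unit types and an empty sum, defined in
Section~\ref{sec:types}. Over any non-zero commutative ring we prove the
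following.
\begin{itemize}
\item Both systems have full subject reduction (Theorem~\ref{thm:sr}). Moreover
\lcan\ is the least extension of \lvec\ that has it, and it contains the system
of~\cite{ND} (Theorem~\ref{thm:least}).
\item A term is typable in \lcap\ if and only if it is strongly normalising
(Theorems~\ref{thm:sn} and~\ref{thm:complete}). So no strongly normalising type
system for this language types more terms.
\item If a closed term has type $\sum_i\alpha_i\cdot U_i$, its normal form is a
sum of combinations of basis terms of type $U_i$ with total coefficient
$\alpha_i$. This is the only constraint on the $\alpha_i$
(Theorem~\ref{thm:char}).
\item Every closed term with the type of a vector reduces to that vector, and
every closed term with the type of a matrix acts as that matrix
(Theorem~\ref{thm:matrix}).
\end{itemize}
Two further strengthenings are impossible. Strong normalisation fails if
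$T+0\cdot R$ is identified with $T$, and it fails if strongly normalising terms
inherit the types of their reducts (Proposition~\ref{prop:limits}).

We do not rely on the three main theorems of~\cite{ADV}. Its weak subject
reduction theorem is false as stated (Proposition~\ref{prop:counter}), and its
proof of strong normalisation has a gap (Remark~\ref{rem:gap}).

\subsection{Directly related works}

Scalars in types appear in~\cite{AD} and sums in~\cite{DP}. The two are combined
in~\cite{ADV}, from which we take the terms, the types and the basic rules. The
closest later work is~\cite{ND}. For the language without $\zero$ it gives
subject reduction, progress, strong normalisation, and the equality between the
total weight of a term and that of its type. Its rule $S$ types one term several
times, and cancellation generalises that idea.

The use of intersection types to characterise strong normalisation is
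classical~\cite{Pot,Kri}. Pagani, Tasson and Vaux~\cite{PTV} extend it to a
call-by-name calculus with sums and no scalars. In call-by-value, intersection
types describe the convergence of non-deterministic terms in~\cite{DMP}, and
Hasegawa~\cite{Has} uses unions of intersections to characterise termination in
a calculus with control operators. Stuck $\beta$-redexes are a known obstacle to
such results, usually removed by adding reduction rules (see~\cite{Gue}). We
give them the empty type instead.

Our normalisation proof combines reducibility candidates~\cite{GLT} with Kripke
logical relations~\cite{MM}. We interpret $\forall$ by quantifying along open
maps of Kripke frames. This idea comes from the semantics of Pitts'
propositional quantifiers~\cite{Pitts,GZ,Vis}.

\subsection{Plan of the paper}

Section~\ref{sec:terms} presents the terms and Section~\ref{sec:types} the type
systems. Section~\ref{sec:sr} treats subject reduction and Section~\ref{sec:sn}
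strong normalisation. Section~\ref{sec:interp} relates types to normal forms.
Proofs that are not given on the spot are in the appendices, one for each
section concerned.

\section{The terms}\label{sec:terms}

Scalars $\alpha,\beta,\dots$ range over a commutative ring with $0\neq1$.
Commutativity is needed for normal forms to be unique: with $I=\lambda x.x$, the
term $(\alpha\cdot I)\,(\beta\cdot I)$ reduces both to $\alpha\beta\cdot I$ and
to $\beta\alpha\cdot I$.

Figure~\ref{fig:terms} recalls the language of~\cite{ADV}. Terms are taken
modulo renaming of bound variables and modulo associativity and commutativity of
$+$. Rules apply in every context, including under $\lambda$. We write $t-r$ for
$t+(-1)\cdot r$. A \emph{reduct} of $t$ is a term $t'$ with $t\to^*t'$.

\begin{figure}[ht]
\[
r,s,t,u::=b\mid(t)\,r\mid\zero\mid\alpha\cdot t\mid t+r
\qquad\qquad
\text{basis terms: } b,f::=x\mid\lambda x.t
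\]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{Group E}&\text{Group F}&\text{Group A}\\
0\cdot t\to\zero&\alpha\cdot t+\beta\cdot t\to(\alpha+\beta)\cdot t
 &(t+r)\,u\to(t)\,u+(r)\,u\\
1\cdot t\to t&\alpha\cdot t+t\to(\alpha+1)\cdot t
 &(t)\,(r+u)\to(t)\,r+(t)\,u\\
\alpha\cdot\zero\to\zero&t+t\to(1+1)\cdot t
 &(\alpha\cdot t)\,r\to\alpha\cdot(t)\,r\\
\alpha\cdot(\beta\cdot t)\to\alpha\beta\cdot t&t+\zero\to t
 &(t)\,(\alpha\cdot r)\to\alpha\cdot(t)\,r\\
\alpha\cdot(t+r)\to\alpha\cdot t+\alpha\cdot r&\text{Group B}
 &(\zero)\,t\to\zero\\
&(\lambda x.t)\,b\to t[b/x]&(t)\,\zero\to\zero
\end{array}
\]
\caption{Terms and reduction rules.}\label{fig:terms}
\end{figure}

We abbreviate ``strongly normalising'' to SN. A term has finitely many one-step
reducts, so an SN term $t$ has a longest reduction, whose length we denote by
$\nu(t)$. The size of $t$ is $|t|$. Pairs are ordered lexicographically.

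\subsection{Components and values}

A term is \emph{simple} if it is a basis term or an application. Every term is
built from simple terms by means of $\zero$, sums and scalars. These simple
terms are its \emph{components}. We write $\Val(t)$ for the set of basis terms
that are components of some reduct of $t$.

\begin{lemma}[Linear combinations]\label{lem:comb}
A term $t$ is SN if and only if all its components are. The set $\Val(t)$ is the
union of the sets $\Val(s)$ over the components $s$ of $t$.
\end{lemma}

\begin{lemma}[Applications]\label{lem:app}\leavevmode
\begin{enumerate}
\item If $b$ and $s[b/x]$ are SN, then so is $(\lambda x.s)\,b$, and
$\Val((\lambda x.s)\,b)\subseteq\Val(s[b/x])$.
\item If $f\in\Val(t)$ and $b\in\Val(r)$, then $(f)\,b$ is a component of a
reduct of $(t)\,r$.
\item Suppose that $t$, $r$ and all the terms $(f)\,b$ with $f\in\Val(t)$ and
$b\in\Val(r)$ are SN. Then $(t)\,r$ is SN and
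$\Val((t)\,r)\subseteq\bigcup_{f,b}\Val((f)\,b)$.
\end{enumerate}
\end{lemma}

\subsection{Normal forms}

A normal term is either $\zero$ or a sum of distinct simple normal terms, each
carrying no scalar or a scalar other than $0$ and $1$. We therefore identify
normal terms with the elements of the free module $\M$ on simple normal terms.
The next lemma gives confluence on SN terms; compare~\cite{BDJ}.

\begin{lemma}[Normal forms]\label{lem:nf}
Every SN term $t$ has a unique normal form $\nf(t)\in\M$. The map $\nf$ commutes
with sums and scalars. There is a bilinear map $\bullet:\M\times\M\to\M$ such
that $\nf((t)\,r)=\nf(t)\bullet\nf(r)$ whenever $(t)\,r$ is SN.
\end{lemma}

\section{The type system}\label{sec:types}

\subsection{Intuitions}

Suppose that $t:T$, $r:R$ and $r:S$. Then $t+r-r$ has type $T+R-S$ and reduces
to $t$. So subject reduction forces the cancellation rule. The rule is also
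sufficient, for the following reason. If a redex of type $T$ shares a type $R$
with its contractum, then the contractum has type $R+T-R$. This equals $T$ as
soon as every summand of $R$ occurs in $T$. It is therefore enough to find one
such common type, and its scalars do not matter.

To type all SN terms we use two more constructs. Intersections let a basis term
be used in several ways. The empty sum $\Zero$ types the terms that never
produce a basis term, such as stuck applications. It differs from $0\cdot U$,
which records that basis terms of type $U$ may appear before they cancel.

\subsection{Formalisation}

\subsubsection{Definition of types}

There are unit variables $\X,\Y,\Z$ and general variables $\XX$. The letters
$X,Y,Z$ stand for variables of either sort. Types and unit types are given by
\begin{align*}
T,R,S&::=U\mid\XX\mid\alpha\cdot T\mid T+R\mid\Zero,\\
U,V,W,F&::=\X\mid U\to T\mid\forall X.U\mid U\cap V.
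\end{align*}
The constructs $\Zero$ and $\cap$ belong to \lcap\ only. A type substitution
sends unit variables to unit types and general variables to arbitrary types.

A \emph{weak module} is a commutative monoid $(D,+,o)$ with an action of the
scalars such that
\begin{gather*}
1\cdot d=d,\qquad\alpha\cdot(\beta\cdot d)=\alpha\beta\cdot d,\qquad
\alpha\cdot o=o,\\
\alpha\cdot(d+e)=\alpha\cdot d+\alpha\cdot e,\qquad
(\alpha+\beta)\cdot d=\alpha\cdot d+\beta\cdot d.
\end{gather*}
It is not required that $0\cdot d=o$. We identify types modulo the congruence
generated by these laws, with $o=\Zero$. On the types of \lvec\ this is the
equivalence $\equiv$ of~\cite{ADV}.

A type is thus a finite formal combination of distinct unit types and general
variables, in which summands with coefficient $0$ are retained. The set of these
unit types and variables is its \emph{support} $\supp T$. We write $R\preceq T$
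when $\supp R\subseteq\supp T$. In that case $T+0\cdot R=T$.

Let $\le$ be the least preorder on unit types such that
\[
\forall X.U\le U[A/X],\qquad U\cap V\le U,\qquad U\cap V\le V,
\]
where $A$ is any type that may be substituted for $X$. This preorder is stable
under substitution.

\subsubsection{Typing rules}

A context assigns unit types to finitely many term variables. The rules are in
Figure~\ref{fig:rules}. As in~\cite{ADV}, the summands displayed in a rule need
not be distinct. Index sets are finite, and may be empty only in \lcap.

\begin{figure}[ht]
\emph{Rules of \lvec:}
\begin{gather*}
\frac{}{\Gamma,x:U\vdash x:U}\,ax\qquad
\frac{\Gamma\vdash t:T}{\Gamma\vdash\zero:0\cdot T}\,0_I\qquad
\frac{\Gamma,x:U\vdash t:T}{\Gamma\vdash\lambda x.t:U\to T}\,{\to_I}\\[1ex]
\frac{\Gamma\vdash t:\sum_i\alpha_i\cdot\forall\vec X.(U\to T_i)\qquad
      \Gamma\vdash r:\sum_j\beta_j\cdot U[\vec A_j/\vec X]}
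     {\Gamma\vdash(t)\,r:\sum_{i,j}\alpha_i\beta_j\cdot T_i[\vec A_j/\vec X]}
     \,{\to_E}\\[1ex]
\frac{\Gamma\vdash t:\sum_i\alpha_i\cdot U_i\qquad X\notin\FV(\Gamma)}
     {\Gamma\vdash t:\sum_i\alpha_i\cdot\forall X.U_i}\,\forall_I\qquad
\frac{\Gamma\vdash t:\sum_i\alpha_i\cdot\forall X.U_i}
     {\Gamma\vdash t:\sum_i\alpha_i\cdot U_i[A/X]}\,\forall_E\\[1ex]
\frac{\Gamma\vdash t:T}{\Gamma\vdash\alpha\cdot t:\alpha\cdot T}\,\alpha_I\qquad
\frac{\Gamma\vdash t:T\qquad\Gamma\vdash r:R}{\Gamma\vdash t+r:T+R}\,{+_I}
\end{gather*}
\emph{Additional rule of \lcan\ and \lcap:}
\[
\frac{\Gamma\vdash t:T\qquad\Gamma\vdash r:R\qquad\Gamma\vdash r:S}
     {\Gamma\vdash t:T+R-S}\,\mathit{can}
\]
\emph{Additional rules of \lcap:}
\begin{gather*}
\frac{}{\Gamma\vdash\zero:\Zero}\,\Zero_I\qquad
\frac{\Gamma\vdash b:U\qquad\Gamma\vdash b:V}{\Gamma\vdash b:U\cap V}\,{\cap_I}
\qquad
\frac{\Gamma\vdash t:\sum_i\alpha_i\cdot U_i\qquad U_i\le V_i}
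     {\Gamma\vdash t:\sum_i\alpha_i\cdot V_i}\,\mathit{sub}\\[1ex]
\frac{\Gamma\vdash t:\sum_i\alpha_i\cdot F_i\qquad
      \Gamma\vdash r:\sum_j\beta_j\cdot V_j\qquad
      F_i\le W_{ij}\to T_{ij}\qquad V_j\le W_{ij}}
     {\Gamma\vdash(t)\,r:\sum_{i,j}\alpha_i\beta_j\cdot T_{ij}}\,\mathit{app}
\end{gather*}
\caption{Typing rules. Side conditions hold for all indices, and $b$ is a basis
term.}\label{fig:rules}
\end{figure}

Rules $\forall_E$ and $\to_E$ are special cases of $\mathit{sub}$ and
$\mathit{app}$. We write $\vdash_{\rm vec}$, $\vdash_{\rm c}$ and $\vdash_\cap$
for the three systems. A statement with a plain $\vdash$ is asserted both for
\lcan\ and for \lcap, with types ranging over the corresponding grammar.

\subsection{Examples}

Put $\true=\lambda xy.x$ and $\false=\lambda xy.y$, with types
$\mathcal T=\forall\X\Y.\X\to\Y\to\X$ and $\mathcal F=\forall\X\Y.\X\to\Y\to\Y$.
Put also $\mathbf I=\forall\X.\X\to\X$ and $\delta=\lambda x.(x)\,x$. Then
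$I:\mathbf I$ and $\delta:\mathbf I\to\mathbf I$.

\begin{example}[Hadamard]
The Hadamard gate of~\cite{ADV}, applied to
$\frac1{\sqrt2}\cdot(\true+\false)$, has type $\mathcal T+0\cdot\mathcal F$ and
reduces to $\true$. In \lvec\ the result does not have this type. In~\cite{ND}
the computation stops at $\true+0\cdot\false$. In \lcan, rule $\mathit{can}$
with $r=\false$ gives $\vdash\true:\mathcal T+0\cdot\mathcal F$.
\end{example}

\begin{example}[A stuck term]\label{ex:stuck}
The term $w=((\lambda x.\delta)\,((y)\,y))\,\delta$ is normal. In \lcap, the
context $y:\X\cap(\X\to\Zero)$ gives $(y)\,y:\Zero$. Two uses of $\mathit{app}$
with an empty index set then give $w:\Zero$.
\end{example}

\section{Subject reduction}\label{sec:sr}

\subsection{Weak subject reduction}

Let $\Gamma\vdash_{\rm vec}t:T$ and $t\to t'$. Theorem~4.1 of~\cite{ADV} asserts
that $t'$ has type $T$ in $\Gamma$ if the rule used is not in Group~F, and that
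otherwise it has a type in $\Gamma$ that is related to $T$ by a certain order.
Both assertions fail, and no choice of order repairs the second.

\begin{proposition}\label{prop:counter}
In \lvec, a $\beta$-step may fail to preserve a type. A step of Group~F may turn
a term typable in $\Gamma$ into a term with no type in $\Gamma$.
\end{proposition}

\begin{proof}
In \lvec, a derivation for a basis term ends with $ax$ or $\to_I$, followed by
quantifier rules. Hence basis terms have only unit types, and every type of $I$
has the form $\forall\vec Z.(V\to V')$ with $V'$ a unit type.

We have $\lambda y.I:\forall\Z.(\mathbf I\to\Z\to\Z)$ and
$I:1\cdot\mathbf I+0\cdot\mathbf I$. Rule $\to_E$, with $A_1=\X$ and $A_2=\Y$,
gives $(\lambda y.I)\,I:(\X\to\X)+0\cdot(\Y\to\Y)$. This is not a unit type, so
it is not a type of the contractum $I$.

Next let $U=\X\to(\X+0\cdot\Y)$ and $\Gamma=\{z:U\to\X,\ y:\Y\}$. The term
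$(z)\,\lambda x.(x+\zero)$ has type $\X$ and reduces to $(z)\,I$. The only types
of $z$ are $U\to\X$ preceded by vacuous quantifiers. So typing $(z)\,I$ would
require $I:U$, which is not of the form above.
\end{proof}

\subsection{Full subject reduction}

\begin{theorem}[Subject reduction]\label{thm:sr}
If $\Gamma\vdash t:T$ and $t\to t'$, then $\Gamma\vdash t':T$.
\end{theorem}

\begin{theorem}[Minimality]\label{thm:least}
We have $\Gamma\vdash_{\rm c}t:T$ if and only if $t$ is a reduct of some $s$
with $\Gamma\vdash_{\rm vec}s:T$. Hence $\vdash_{\rm c}$ is the least typing
relation that contains $\vdash_{\rm vec}$ and has subject reduction. It contains
the typing relation of~\cite{ND}.
\end{theorem}

\begin{proof}
The ``if'' part follows from Theorem~\ref{thm:sr}. The converse is by induction
on the derivation. For a rule of \lvec, apply the same rule to the terms given
by the induction hypothesis. For $\mathit{can}$, the hypothesis gives
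$s_1\to^*t$, $s_2\to^*r$ and $s_3\to^*r$, of types $T$, $R$ and $S$ in \lvec.
Then $s_1+s_2-s_3$ has type $T+R-S$ and reduces to $t$.

The system of~\cite{ND} has two rules that are not in \lvec. One derives $t:T$
from $1\cdot t:T$. The other derives
$(\sum_i\alpha_i)\cdot t:\sum_i\alpha_i\cdot T_i$ from the judgements $t:T_i$.
Both are admissible by Theorem~\ref{thm:sr}, since $1\cdot t\to t$ and
$\sum_i(\alpha_i\cdot t)\to^*(\sum_i\alpha_i)\cdot t$.
\end{proof}

\subsection{Prerequisites to the proof}

Theorem~\ref{thm:sr} is proved in Appendix~\ref{app:sr} from the following
lemmas. The first is the purpose of the cancellation rule.

\begin{lemma}[Transfer]\label{lem:transfer}
If $\Gamma\vdash t:T$, and $t$ and $t'$ have in $\Gamma$ a common type
$R\preceq T$, then $\Gamma\vdash t':T$.
\end{lemma}

\begin{proof}
Rule $\mathit{can}$ gives $t'$ the type $R+T-R=T+0\cdot R=T$.
\end{proof}

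\begin{lemma}[Substitution]\label{lem:subst}
Let $\Gamma\vdash t:T$ and let $\theta$ be a type substitution. Let $\sigma$
send each $x$ with $(x:U)\in\Gamma$ to a basis term such that
$\Delta\vdash\sigma(x):U\theta$. Then $\Delta\vdash t\sigma:T\theta$.
\end{lemma}

The rules that act on sums can be replayed with other scalars and fewer
summands.

\begin{lemma}[Change of scalars]\label{lem:replay}
Fix a context $\Gamma$.
\begin{enumerate}
\item Suppose that $\forall_I$, $\forall_E$ or $\mathit{sub}$ derives $t:T$ from
$t:R$. There is a map $\varphi:\supp R\to\supp T$, which we extend linearly,
such that the same rule derives $t':\varphi(R')$ from $t':R'$ whenever
$R'\preceq R$.
\item Suppose that $\to_E$ or $\mathit{app}$ derives $(t)\,r:T$ from $t:R$ and
$r:S$. For $F\in\supp R$ and $V\in\supp S$ there are types $F*V\preceq T$ with
the following properties. First, $F\le W\to F*V$ and $V\le W$ for some $W$.
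Second, with $*$ extended bilinearly, the same rule derives $(t')\,r':R'*S'$
from $t':R'$ and $r':S'$ whenever $R'\preceq R$ and $S'\preceq S$.
\end{enumerate}
\end{lemma}

Because of Lemma~\ref{lem:transfer}, the generation lemmas only need to keep
track of supports.

\begin{lemma}[Sums and scalars]\label{lem:sums}
If $\Gamma\vdash s+r:T$ or $\Gamma\vdash\alpha\cdot s:T$, then $\Gamma\vdash s:R$
for some $R\preceq T$.
\end{lemma}

\begin{lemma}[Basis terms]\label{lem:basis}
If $\Gamma\vdash b:T$, then $\Gamma\vdash b:U$ for some unit type $U\in\supp T$.
If $b=\lambda x.s$, then $U$ can be chosen so that, for every type substitution
$\theta$,
\begin{equation}\label{eq:good}
U\theta\le W\to R\quad\text{implies}\quad\Gamma\theta,x:W\vdash s:R.
\end{equation}
\end{lemma}

\section{Strong normalisation}\label{sec:sn}

\subsection{Typable terms are strongly normalising}

The difficulty lies in rule $\forall_I$. A sum of types behaves like a union,
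and the rule moves a quantifier inside it. With ordinary candidates this would
require
$\bigcap_C(A_C\cup B_C)\subseteq\bigcap_CA_C\cup\bigcap_CB_C$, which fails for
general families of sets. We let candidates vary over Kripke frames. The
intersection that interprets $\forall X.U$ is then \emph{attained} at one choice
for $X$, and the same choice works for all the summands
(Lemma~\ref{lem:generic}).

We use the construction twice: in a structure $\sN$ for normalisation, and in a
structure $\sL$ for the coefficients of normal forms. The second depends on a
fixed context $\Delta$. In either structure, a \emph{candidate} is a set of SN
basis terms that is closed under reduction and contains a fixed set $C_0$. Each
structure also provides a candidate $G(U)$ for every unit type $U$, a weak
module $D$ of sets, a map $\eta$ from candidates to $D$, and a relation
$t\Vdash d$ for $d\in D$.

\paragraph{The structure $\sN$.}
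Here $C_0$ is the set of variables and $G(U)$ is the set of all SN basis terms.
The elements of $D$ are the sets of SN basis terms closed under reduction, with
$d+e=d\cup e$, $\alpha\cdot d=d$ and $o=\emptyset$. We put $\eta(C)=C$, and
\[
t\Vdash d\iff t\text{ is SN and }\Val(t)\subseteq d.
\]

\paragraph{The structure $\sL$.}
Here $C_0=\emptyset$, and $G(U)$ is the set of SN basis terms $b$ with
$\Delta\vdash b:U$. This is a candidate by Theorem~\ref{thm:sr}. The elements of
$D$ are $\emptyset$ and the cosets $v+N$ of submodules $N$ of $\M$, with
\[
(v+N)+(v'+N')=(v+v')+(N+N'),\qquad\alpha\cdot(v+N)=\alpha v+N,\qquad o=\{0\},
\]
and $\emptyset+d=\alpha\cdot\emptyset=\emptyset$. The set $\eta(C)$ consists of
the linear combinations of normal elements of $C$ whose coefficients sum to $1$.
Finally,
\[
t\Vdash d\iff t\text{ is SN and }\nf(t)\in d.
\]
For $C\neq\emptyset$, the set $\alpha\cdot\eta(C)$ consists of the combinations
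of normal elements of $C$ whose coefficients sum to $\alpha$.

\medskip
In both structures, $\eta$ and the operations of $D$ are monotone for inclusion.
The lemmas below hold for both. The proof of Lemma~\ref{lem:adequacy} for $\sL$
uses Theorem~\ref{thm:sn}, which depends on $\sN$ alone.

\begin{lemma}\label{lem:real}\leavevmode
\begin{enumerate}
\item If $t\Vdash d$, $t\to^*t'$ and $d\subseteq e$, then $t'\Vdash e$.
\item If $b\in C$, then $b\Vdash\eta(C)$. If $b\Vdash\eta(C)$ and
$b\Vdash\eta(C')$, then $b\Vdash\eta(C\cap C')$.
\item We have $\zero\Vdash o$. If $t\Vdash d$, then $\zero\Vdash0\cdot d$ and
$\alpha\cdot t\Vdash\alpha\cdot d$. If also $r\Vdash e$ and $r\Vdash e'$, then
$t+r\Vdash d+e$ and $t\Vdash d+e-e'$.
\item If $b$ is SN and $s[b/x]\Vdash d$, then $(\lambda x.s)\,b\Vdash d$.
\item Let $t\Vdash\sum_i\alpha_i\cdot\eta(C_i)$ and
$r\Vdash\sum_j\beta_j\cdot\eta(C'_j)$. Suppose that $(f)\,b\Vdash e_{ij}$ for
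all $i,j$, all $f\in C_i$ and all $b\in C'_j$. In the case of $\sL$, suppose
also that $(t)\,r$ is SN. Then
$(t)\,r\Vdash\sum_{i,j}\alpha_i\beta_j\cdot e_{ij}$.
\end{enumerate}
\end{lemma}

Let $\kappa$ be the infinite cardinality of the set of terms. A \emph{frame} is
a preordered set $(P,\sqsubseteq)$ with $P\subseteq\kappa$, so that frames form
a set. Any preordered set of cardinality at most $\kappa$ is tacitly replaced by
an isomorphic frame. A map $h:Q\to P$ is \emph{open} if, for every $q\in Q$,
\[
\{h(q')\mid q'\sqsupseteq q\}=\{p\mid p\sqsupseteq h(q)\}.
\]

A \emph{family} over $P$ for a variable $X$ is a map $p\mapsto(A_p,c_p)$, where
$A_p$ is a type that may be substituted for $X$ and $c_p$ is monotone in $p$. If
$X$ is a unit variable, $c_p$ is a candidate contained in $G(A_p)$. If $X$ is a
general variable, $c_p\in D$. No relation is required between the types $A_p$.
The \emph{trivial family} of $X$ is the constant $(X,C_0)$ or $(X,\emptyset)$,
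according to the sort of $X$.

A \emph{valuation} $\rho$ over $P$ assigns a family
$p\mapsto(\theta_p(X),c_p(X))$ to every variable $X$. Thus each $\theta_p$ is a
type substitution. For an open map $h:Q\to P$, composition with $h$ gives a
valuation $\rho h$ over $Q$. A \emph{test} at $p\in P$ for $X$ is a triple
$(h,q,\xi)$, where $h:Q\to P$ is open, $h(q)\sqsupseteq p$, and $\xi$ is a
family over $Q$ for $X$. Unit types and general types are interpreted as
follows:
\begin{align*}
\den{\X}_\rho(p)&=c_p(\X),\\
\den{U\cap V}_\rho(p)&=\den U_\rho(p)\cap\den V_\rho(p),\\
\den{U\to T}_\rho(p)&=\bigcap_{q\sqsupseteq p}
 \bigl\{f\in G((U\to T)\theta_q)\bigm|
 (f)\,b\Vdash\Den T_\rho(q)\text{ for all }b\in\den U_\rho(q)\bigr\},\\
\den{\forall X.U}_\rho(p)&=\bigcap_{(h,q,\xi)\text{ test at }p}
 \den U_{\rho h[X\mapsto\xi]}(q),\\
\Den{\textstyle\sum_i\alpha_i\cdot U_i+\sum_j\beta_j\cdot\XX_j}_\rho(p)&=
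 \textstyle\sum_i\alpha_i\cdot\eta(\den{U_i}_\rho(p))
 +\sum_j\beta_j\cdot c_p(\XX_j).
\end{align*}
The interpretation of a type depends only on the families of its free variables.
Since $D$ is a weak module, $\Den{-}_\rho(p)$ commutes with sums and scalars.

\begin{lemma}\label{lem:interp}\leavevmode
\begin{enumerate}
\item The set $\den U_\rho(p)$ is a candidate contained in $G(U\theta_p)$. Both
$\den U_\rho(p)$ and $\Den T_\rho(p)$ are monotone in $p$.
\item If $g:P'\to P$ is open, then $\den U_{\rho g}(p')=\den U_\rho(g(p'))$, and
likewise for $\Den T$.
\item If $U\le V$, then $\den U_\rho(p)\subseteq\den V_\rho(p)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Generic family]\label{lem:generic}
Let $\rho$ be a valuation over $P$, let $p\in P$, and let $U_1,\dots,U_n$ be
unit types. For every $X$ there is a test $(h,q,\xi)$ with $h(q)=p$ such that,
for all $i$,
\[
\den{U_i}_{\rho h[X\mapsto\xi]}(q)=\den{\forall X.U_i}_\rho(p).
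\]
\end{lemma}

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $\Gamma\vdash t:T$, and let $\sigma(x)\in\den U_\rho(p)$ for every
$(x:U)\in\Gamma$. Then $t\sigma\Vdash\Den T_\rho(p)$.
\end{lemma}

\begin{theorem}[Strong normalisation]\label{thm:sn}
If $\Gamma\vdash t:T$, then $t$ is SN and has a unique normal form.
\end{theorem}

\begin{proof}
Use $\sN$, a frame with one point, and trivial families. Every candidate
contains the variables, so Lemma~\ref{lem:adequacy} applies to the identity
substitution. Hence $t$ is SN. Uniqueness is Lemma~\ref{lem:nf}.
\end{proof}

\begin{remark}\label{rem:gap}
In the case $\to_E$ of the adequacy lemma of~\cite{ADV}, a valuation $\rho'$ is
built with $\rho'_-=\bigcap_k\rho_{k-}$ and $\rho'_+=\sum_k\rho_{k+}$. The proof
then uses
$\den{\mathbb W_k}_{\rho,\rho'}\subseteq\den{\mathbb W_k}_{\rho,\rho_k}$, whereas
the monotonicity lemma cited there gives the opposite inclusion.
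Theorem~\ref{thm:sn} shows that \lvec\ is nevertheless strongly normalising.
\end{remark}

\subsection{Strongly normalising terms are typable}

Write $\vdash_0$ for derivability in \lcap\ with quantifier-free types and with
only the rules $ax$, $\to_I$, $\alpha_I$, $+_I$, $\Zero_I$, $\cap_I$,
$\mathit{sub}$ and $\mathit{app}$. Write $\Gamma'\le\Gamma$ if every variable
$x$ of $\Gamma$ is declared in $\Gamma'$, with $\Gamma'(x)\le\Gamma(x)$. The
next lemma says that an SN term can be typed as if it were a linear combination
of basis terms.

\begin{lemma}\label{lem:decomp}
For every SN term $t$ there are a context $\Gamma_t$ and a finite, possibly
empty, list of pairs $(\gamma_k,b_k)$ with $b_k\in\Val(t)$, such that:
\begin{enumerate}
\item[(a)] each $b_k$ has a unit type in $\Gamma_t$ for $\vdash_0$;
\item[(b)] if $\Gamma\le\Gamma_t$ and $\Gamma\vdash_0b_k:U_k$ for all $k$, then
$\Gamma\vdash_0t:\sum_k\gamma_k\cdot U_k$.
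\end{enumerate}
\end{lemma}

\begin{theorem}[Characterisation of strong normalisation]\label{thm:complete}
A term is typable in \lcap\ if and only if it is strongly normalising.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:sn} with Lemma~\ref{lem:decomp} for $\Gamma=\Gamma_t$.
\end{proof}

\subsection{Limits}

\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}
\item Some normal term is not typable in \lcan.
\item Consider a typing relation closed under the rules of \lvec. Suppose that
$t:T+0\cdot R$ always implies $t:T$, or that every SN term has all the types of
its reducts. Then some typable term is not SN.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Suppose that the term $w$ of Example~\ref{ex:stuck} has a derivation in
\lcan. Its subterm $(y)\,y$ is the argument in a rule $\to_E$, with a non-empty
type $\sum_j\beta_j\cdot V_j$. Add a fresh variable $z:\forall\X.\X$ to all the
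contexts. The term $\sum_j\beta_j\cdot z$ has that same type, so we may put it
in place of $(y)\,y$. The resulting typable term has a reduct containing
$(\delta)\,\delta$, which contradicts Theorem~\ref{thm:sn}.

2. The term $I+\delta-\delta$ is SN, reduces to $I$, and has type
$\mathbf I+0\cdot(\mathbf I\to\mathbf I)$. Under either hypothesis it has type
$\mathbf I$. So $(\delta)\,(I+\delta-\delta)$ is typable, and it has a reduct
containing $(\delta)\,\delta$.
\end{proof}

Theorem~\ref{thm:complete} therefore needs a system larger than \lcan. We do not
know whether the empty sum, $\mathit{sub}$ and $\mathit{app}$ would suffice
without intersections.

\section{Interpretation of typing judgements}\label{sec:interp}

\subsection{The general case}

A context is \emph{atomic} if all the types it declares are unit variables. In
particular the empty context is atomic.

\begin{theorem}[Characterisation of terms]\label{thm:char}
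Let $\Delta$ be atomic. Then $\Delta\vdash t:T$ if and only if the following two
conditions hold.
\begin{enumerate}
\item $\Delta\vdash t:R$ for some $R\preceq T$.
\item $T=\sum_{i=1}^n\alpha_i\cdot U_i$ with distinct unit types $U_i$, and
there is an equality in $\M$
\[
\nf(t)=\sum_{i=1}^n\sum_{j=1}^{m_i}\beta_{ij}\,b_{ij},
\]
where $m_i\ge1$, the $b_{ij}$ are normal basis terms,
$\Delta\vdash b_{ij}:U_i$ and $\sum_j\beta_{ij}=\alpha_i$.
\end{enumerate}
If $t$ is normal, the second condition alone is sufficient.
\end{theorem}

The first condition does not involve the $\alpha_i$. So once the support is
admissible, the possible scalars depend on the normal form alone. Adding the $n$
equations $\sum_j\beta_{ij}=\alpha_i$ gives the preservation of total weight,
which is the invariant of~\cite{ND}.

The $b_{ij}$ may cancel in $\M$, and subject reduction makes this unavoidable.
With $\mathcal B=\forall\X.\X\to\X\to\X$, the term $\false+\true-\true$ already
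has type $\mathcal T+0\cdot\mathcal B$ in \lvec. Its normal form decomposes as
$\true+(\false-\true)$.

\subsection{The finitary case: vectors and matrices}

Following~\cite{ADV}, encode the basis of an $n$-dimensional space by the terms
and types
\[
e^n_i=\lambda x_1\dots x_n.x_i,\qquad
E^n_i=\forall\X_1\dots\X_n.\X_1\to\dots\to\X_n\to\X_i.
\]
Put $[T]=\mathbf I\to T$. The type of an $n\times m$ matrix $(\alpha_{ij})$ is
\[
\forall\XX.([T_1]\to\dots\to[T_m]\to[\XX])\to\XX,
\qquad\text{where } T_j=\textstyle\sum_i\alpha_{ij}\cdot E^n_i.
\]
In~\cite{ADV} such types are assigned to particular encodings of vectors and
matrices. The next theorem goes in the other direction and applies to arbitrary
terms.

\begin{theorem}\label{thm:matrix}
If $\vdash t:\sum_i\alpha_i\cdot E^n_i$, then $\nf(t)=\sum_i\alpha_ie^n_i$. If
$t$ has the type of the matrix $(\alpha_{ij})$ in the empty context, then for
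all scalars $\beta_1,\dots,\beta_m$,
\[
\nf\Bigl((t)\,\sum_j\beta_j\cdot e^m_j\Bigr)
=\sum_i\Bigl(\sum_j\alpha_{ij}\beta_j\Bigr)e^n_i.
\]
\end{theorem}

\appendix

\section{Detailed proofs for Section~\ref{sec:terms}}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
Call a step \emph{outer} if it applies a rule of Group E or F below sums and
scalars only. Every other step takes place in a component. We use the following
weight, taken from~\cite{ADV}:
\[
a(\zero)=0,\quad a(s)=1\text{ for simple }s,\quad
a(\alpha\cdot t)=1+2a(t),\quad a(t+r)=2+a(t)+a(r).
\]
Inspection of the nine rules shows that an outer step decreases $a$ and adds
nothing to the multiset of components. A step $s\to s'$ in a component replaces
$s$ by the components of $s'$. If $s$ is SN, these have smaller $\nu$.

So if all the components are SN, each step decreases the pair formed by the
multiset of their values of $\nu$ and by the weight $a$. Hence the term is SN.
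The converse holds because components are subterms.

The same analysis shows, by induction on the length of the reduction, that a
component of a reduct of $t$ is a component of a reduct of a component of $t$.
This gives one inclusion for $\Val$. The other follows by reducing a component
in place.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:app}]
1. Substitution of basis terms preserves reduction steps, so $s$ is SN. A
reduction from $(\lambda x.s)\,b$ therefore makes finitely many steps inside $s$
and $b$. It can continue only by a step $(\lambda x.s')\,b'\to s'[b'/x]$, whose
result is a reduct of $s[b/x]$. Before that step the term has no basis
component.

2. Reduce $t$ and $r$ until $f$ and $b$ are components, and distribute with
Group~A.

3. Let $B=\bigcup_{f,b}\Val((f)\,b)$, and call a term $u$ \emph{safe} if it is
SN and $\Val(u)\subseteq B$. We show that $(t)\,r$ is safe by induction on
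$(\nu(t)+\nu(r),|t|+|r|)$. If $t$ and $r$ are both basis terms, this is part of
the hypothesis. Otherwise $(t)\,r$ is not a $\beta$-redex. By
Lemma~\ref{lem:comb}, it suffices to show that the components of its one-step
reducts are safe. Each such component has the form $(t')\,r$ or $(t)\,r'$. Here
$t'$ is a one-step reduct of $t$, or a summand of $t$, or satisfies
$t=\alpha\cdot t'$, and similarly for $r'$. In each case the measure decreases
and the set $\Val$ does not grow, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Suppose that the components of a term $u$ have unique normal forms. Let
$\bar u\in\M$ be obtained by replacing each component by its normal form and
evaluating in $\M$. Then $u\to^*\bar u$, because outer steps terminate and are
valid identities of modules.

For simple normal terms $s$ and $r$, let $s\bullet r$ be a chosen normal form of
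$(s)\,r$ if this term is SN, and $0$ otherwise. Extend $\bullet$ bilinearly. If
$(s)\,r$ is any SN application and $s$, $r$ have unique normal forms, then
normalising them and distributing gives
\begin{equation}\label{eq:bullet}
(s)\,r\to^*\nf(s)\bullet\nf(r).
\end{equation}

We prove uniqueness by induction on $(\nu(t),|t|)$. The hypothesis covers the
proper subterms of $t$, its one-step reducts, and their subterms. It suffices to
find a normal term to which every one-step reduct $t'$ of $t$ reduces. Variables
and abstractions are immediate.

Suppose that $t$ is not simple. Then $\overline{t'}=\bar t$. This is clear for
an outer step. For a step $s\to s'$ in a component, it follows from
$\nf(s)=\overline{s'}$. So $t'\to^*\bar t$.

Suppose that $t=(s)\,r$. We claim that $t'\to^*\nf(s)\bullet\nf(r)$. For a step
in $s$ or $r$, use~\eqref{eq:bullet}. For a rule of Group~A at the root,
apply~\eqref{eq:bullet} to the components of $t'$ and use bilinearity. For the
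step $(\lambda x.u)\,b\to u[b/x]$, we have $t'\to^*\nf(u)[\nf(b)/x]$. This term
is the only one-step reduct of $(\nf(s))\,\nf(r)$, so it reduces to
$\nf(s)\bullet\nf(r)$.

This proves uniqueness. The remaining assertions follow from $u\to^*\bar u$
and~\eqref{eq:bullet}.
\end{proof}

\section{Detailed proofs for Section~\ref{sec:sr}}\label{app:sr}

\subsection{The lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
We run an induction on the derivation twice. The first time, each $\sigma(x)$ is
a variable declared in $\Delta$ with type $U\theta$. This yields weakening. The
second time $\sigma$ is arbitrary, and weakening is used to pass under $\to_I$.

For $\forall_I$ on $X$, apply the induction hypothesis with $\theta[X\mapsto Z]$
for a fresh $Z$, and generalise $Z$. This is allowed because
$X\notin\FV(\Gamma)$. Every other rule is preserved, since $\theta$ acts
linearly, preserves unit types and preserves $\le$, while $\sigma$ preserves
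basis terms. In $0_I$ and $\mathit{can}$, the substitutions are applied to all
the premises.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replay}]
The side conditions of these rules do not mention the displayed scalars, and
they remain true when indices are deleted. For each element of $\supp R$, choose
one index $i$ at which it is displayed. For each element of $\supp S$, choose
one index $j$ likewise. Let $\varphi(U)$, respectively $F*V$, be the type
displayed in the conclusion at the chosen indices, without its scalar. To treat
$R'$ and $S'$, keep only the indices chosen for their supports, and use their
coefficients. In \lcan\ these supports are not empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
By induction on the derivation. Rule $\alpha_I$ is immediate. For
$\mathit{can}$, apply the induction hypothesis to the first premise, whose type
is $\preceq T$. For $\forall_I$, $\forall_E$ and $\mathit{sub}$, apply it to the
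premise and use Lemma~\ref{lem:replay}(1).

For $+_I$, we have $s+r=t_1+t_2$ modulo associativity and commutativity. So $s$
is a sum of one or two parts, each of which is some $t_k$ or a summand of it.
Each part has a type $\preceq T$, by the premise or by the induction hypothesis.
Add these types with $+_I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
By induction on the derivation.
\begin{itemize}
\item $ax$, $\to_I$. Take $U=T$. An arrow type is $\le$ only itself,
so~\eqref{eq:good} follows from Lemma~\ref{lem:subst}.
\item $\mathit{can}$. Use the induction hypothesis for the first premise.
\item $\forall_E$, $\mathit{sub}$. Let $V$ be given by the induction hypothesis,
and take $U=\varphi(V)$ as in Lemma~\ref{lem:replay}(1). Since
$V\theta\le U\theta$, property~\eqref{eq:good} passes from $V$ to $U$.
\item $\forall_I$. With $V$ as before, take $U=\forall X.V$. A chain from
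$U\theta$ to an arrow begins with an instantiation. So $U\theta\le W\to R$
implies $V\theta'\le W\to R$ for some $\theta'=\theta[X\mapsto A]$. We conclude
because $\Gamma\theta'=\Gamma\theta$.
\item $\cap_I$. Take $U=T=V_1\cap V_2$. The support of $V_k$ is $\{V_k\}$, so
both $V_1$ and $V_2$ satisfy~\eqref{eq:good}. A chain from $U\theta$ to an arrow
passes through $V_1\theta$ or $V_2\theta$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sr}}

We use an outer induction on the depth of the redex, and an inner induction on
the derivation of $\Gamma\vdash t:T$. If the last rule is $\forall_I$,
$\forall_E$, $\mathit{sub}$ or $\mathit{can}$, apply the inner hypothesis to its
first premise and reapply the rule. For $\cap_I$, do so with both premises,
noting that $t'$ is a basis term. Variables and $\zero$ are normal. We may
therefore assume that the last rule is $\to_I$, $\alpha_I$, $+_I$, $\to_E$ or
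$\mathit{app}$. By Lemma~\ref{lem:transfer}, it suffices to find a common type
$\preceq T$ for $t$ and $t'$.

\paragraph{Steps below the root.}
Under an abstraction, a scalar or an application, apply the outer hypothesis to
the relevant premise. For $u+s\to u+s'$, Lemma~\ref{lem:sums} gives $u:R$ and
$s:S$ with $R,S\preceq T$. The outer hypothesis gives $s':S$. So $R+S$ is a
common type.

\paragraph{Groups E and F.}
By Lemma~\ref{lem:sums}, used at most twice, the subterms $r$ and $s$ below have
types $R,S\preceq T$. Rule $0_I$ gives $\zero$ the types $0\cdot T$ and
$0\cdot R$. Rules $\alpha_I$ and $+_I$ then give the following common types.
\[
\begin{array}{l|l@{\qquad}l|l}
\text{redex}&\text{common type}&\text{redex}&\text{common type}\\\hline
0\cdot r&0\cdot R&\alpha\cdot r+\beta\cdot r&(\alpha+\beta)\cdot R\\
1\cdot r&R&\alpha\cdot r+r&(\alpha+1)\cdot R\\
\alpha\cdot\zero&0\cdot T&r+r&(1+1)\cdot R\\
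\alpha\cdot(\beta\cdot r)&\alpha\beta\cdot R&r+\zero&R+0\cdot R=R\\
\alpha\cdot(r+s)&\alpha\cdot R+\alpha\cdot S&&
\end{array}
\]

\paragraph{Group A.}
Let $R$ and $S$ be the types of the two premises, and let $*$ be as in
Lemma~\ref{lem:replay}(2).
\begin{itemize}
\item For $(s_1+s_2)\,u$, Lemma~\ref{lem:sums} gives $s_k:R_k\preceq R$. A
common type is $(R_1+R_2)*S=R_1*S+R_2*S$.
\item For $(\alpha\cdot s)\,u$, it gives $s:R'\preceq R$. A common type is
$(\alpha\cdot R')*S=\alpha\cdot(R'*S)$.
\item For $(\zero)\,u$, we have $\zero:0\cdot R$, so the redex has type
$(0\cdot R)*S=0\cdot(R*S)$. Rule $0_I$, applied to this judgement, gives the
same type to $\zero$.
\end{itemize}
The other three rules are symmetric, since $*$ is bilinear.

\paragraph{Group B.}
Let $t=(\lambda x.s)\,b$, with $R$, $S$ and $*$ as above.
Lemma~\ref{lem:basis} gives $\lambda x.s:F$ for some $F\in\supp R$
satisfying~\eqref{eq:good}, and $b:V$ for some $V\in\supp S$. So $t:F*V$. Choose
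$W$ with $F\le W\to F*V$ and $V\le W$. Then $\Gamma\vdash b:W$,
and~\eqref{eq:good} gives $\Gamma,x:W\vdash s:F*V$. By Lemma~\ref{lem:subst},
$s[b/x]$ also has type $F*V$.\qed

\section{Detailed proofs for Section~\ref{sec:sn}}

\subsection{First lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Consider $\sN$ first. Items 1 and 2 follow from the definitions. Item 3 follows
from Lemma~\ref{lem:comb}, item 4 from Lemma~\ref{lem:app}(1), and item 5 from
Lemma~\ref{lem:app}(3).

Now consider $\sL$. Items 1, 3 and 4, and the first half of item 2, follow from
Lemma~\ref{lem:nf}; strong normalisation is supplied by Lemmas~\ref{lem:comb}
and~\ref{lem:app}(1). The last claim of item 3 uses
$\nf(t)=\nf(t)+\nf(r)-\nf(r)$.

For the second half of item 2, note that $\nf(b)$ is one of the free generators
of $\M$. If it is a combination of normal elements of $C$, it is one of them.
Hence $\nf(b)\in C\cap C'$.

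For item 5, if one index set is empty, then $\nf(t)$ or $\nf(r)$ is $0$, and so
$\nf((t)\,r)=0$. Otherwise write $\nf(t)=\sum_{i,k}\gamma_{ik}f_{ik}$ and
$\nf(r)=\sum_{j,l}\mu_{jl}b_{jl}$. Here $f_{ik}\in C_i$ and $b_{jl}\in C'_j$ are
normal, $\sum_k\gamma_{ik}=\alpha_i$, $\sum_l\mu_{jl}=\beta_j$, and none of
these sums is empty. Then
\[
\nf((t)\,r)=\sum_{i,j,k,l}\gamma_{ik}\mu_{jl}\,\nf((f_{ik})\,b_{jl})
\in\sum_{i,j,k,l}\gamma_{ik}\mu_{jl}\cdot e_{ij}
=\sum_{i,j}\alpha_i\beta_j\cdot e_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
1. By induction on the type. Monotonicity in $p$ is built into the clauses for
arrows and quantifiers, and it is inherited in the other cases. Candidates are
closed under non-empty intersections. The set interpreting an arrow is closed
under reduction by Lemma~\ref{lem:real}(1). In $\sN$ it contains the variables,
because $(x)\,b\Vdash\emptyset$ for every SN basis term $b$.

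The inclusion in $G(U\theta_p)$ needs proof only in $\sL$. It holds by
definition for variables and arrows, and by $\cap_I$ for intersections. For
$\forall X.U$, use the test $(\mathrm{id},p,\xi)$, where $\xi$ is the trivial
family of a fresh variable $Z$. It shows that each element has type
$U(\theta_p[X\mapsto Z])$ in $\Delta$. Rule $\forall_I$ concludes.

2. By induction on the type, for all open maps at once. For an arrow, the set
indexed by $q'\sqsupseteq p'$ depends only on $g(q')$, and these images are
exactly the points above $g(p')$. The only other case that is not immediate is
$\forall X.U$.

A test $(h',q',\xi')$ at $p'$ gives the test $(gh',q',\xi')$ at $g(p')$, which
contributes the same set. Conversely, let $(h,q,\xi)$ be a test at $g(p')$, with
$h:Q\to P$. Choose $p''\sqsupseteq p'$ with $g(p'')=h(q)$. Order the set
\[
Q'=\{(u,v)\in P'\times Q\mid g(u)=h(v)\}
\]
componentwise. Its projection $\pi_1$ is open. Indeed, if $(u,v)\in Q'$ and
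$u'\sqsupseteq u$, then $g(u')\sqsupseteq h(v)$, so $g(u')=h(v')$ for some
$v'\sqsupseteq v$. By symmetry $\pi_2$ is open. Thus $(\pi_1,(p'',q),\xi\pi_2)$
is a test at $p'$. We have
$\rho g\pi_1[X\mapsto\xi\pi_2]=(\rho h[X\mapsto\xi])\pi_2$. By the induction
hypothesis for $U$ and $\pi_2$, this test contributes the same set as
$(h,q,\xi)$.

3. Only $\forall X.U\le U[A/X]$ needs proof. Let $\xi^\rho_A$ send $p$ to
$(A\theta_p,\den A_\rho(p))$ if $X$ is a unit variable, and to
$(A\theta_p,\Den A_\rho(p))$ otherwise. This is a family by item 1. We claim
that
\[
\den{U[A/X]}_\rho=\den U_{\rho[X\mapsto\xi^\rho_A]},\qquad
\Den{T[A/X]}_\rho=\Den T_{\rho[X\mapsto\xi^\rho_A]}.
\]
The proof is by induction on $U$ and $T$. Sums use the linearity of $\Den-$.
Arrows use the identity $(V[A/X])\theta_q=V(\theta_q[X\mapsto A\theta_q])$. For
$\forall Y.V$, with $Y\neq X$ not free in $A$, use
$\xi_A^{\rho h[Y\mapsto\zeta]}=\xi^\rho_Ah$, which follows from item 2. The
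other cases are immediate. The test $(\mathrm{id},p,\xi^\rho_A)$ now gives the
required inclusion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
We glue counterexamples together, as in the usual Kripke proof of the
disjunction property. Let $K$ be the set of pairs $(i,b)$ such that $b$ is a
basis term outside $\den{\forall X.U_i}_\rho(p)$. For $k=(i,b)\in K$, choose a
test $(h_k,q_k,\xi_k)$ at $p$, with $h_k:Q_k\to P$, such that
\[
b\notin\den{U_i}_{\rho h_k[X\mapsto\xi_k]}(q_k).
\]

Let $Q$ be the disjoint union of $P$ and all the $Q_k$. Its cardinality is at
most $\kappa$. Keep the preorder of each part. In addition, for $u\in P$ and
$v\in Q_k$, put $u\sqsubseteq v$ when $u\sqsubseteq h_k(v)$. This is a preorder,
since the $h_k$ are monotone.

Let $h:Q\to P$ be the identity on $P$ and $h_k$ on $Q_k$. The map $h$ is open,
and so is each inclusion $Q_k\to Q$. Let $\xi$ be the trivial family of $X$ on
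$P$, and $\xi_k$ on $Q_k$. Its second component is monotone, because it takes
the least possible value on $P$. Let $q$ be the copy of $p$ in $Q$.

The triple $(h,q,\xi)$ is a test at $p$, which gives the inclusion $\supseteq$.
For the converse, let $k=(i,b)\in K$. Since $q\sqsubseteq q_k$,
Lemma~\ref{lem:interp}(1,2) gives
\[
\den{U_i}_{\rho h[X\mapsto\xi]}(q)\subseteq
\den{U_i}_{\rho h[X\mapsto\xi]}(q_k)=
\den{U_i}_{\rho h_k[X\mapsto\xi_k]}(q_k).
\]
The last set does not contain $b$, so neither does the first.
\end{proof}

\subsection{Proof of the Adequacy Lemma}

In the case of $\sL$, Lemma~\ref{lem:interp}(1) gives
$\Delta\vdash\sigma(x):U\theta_q$ for all $(x:U)\in\Gamma$ and all
$q\sqsupseteq p$. By Lemma~\ref{lem:subst} and Theorem~\ref{thm:sn},
\begin{equation}\label{eq:typed}
\Delta\vdash t\sigma:T\theta_q\ \text{ for all }q\sqsupseteq p,
\qquad\text{and }t\sigma\text{ is SN.}
\end{equation}
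For both structures we now use induction on the derivation, for all frames,
valuations, points and substitutions at once.
\begin{itemize}
\item $ax$, $\cap_I$. Use Lemma~\ref{lem:real}(2).
\item $0_I$, $\Zero_I$, $\alpha_I$, $+_I$, $\mathit{can}$. Use
Lemma~\ref{lem:real}(3).
\item $\mathit{sub}$, $\forall_E$. Use Lemma~\ref{lem:interp}(3) and
Lemma~\ref{lem:real}(1).
\item $\mathit{app}$, $\to_E$. By Lemma~\ref{lem:interp}(3), we have
$\den{F_i}_\rho(p)\subseteq\den{W_{ij}\to T_{ij}}_\rho(p)$ and
$\den{V_j}_\rho(p)\subseteq\den{W_{ij}}_\rho(p)$. So Lemma~\ref{lem:real}(5)
applies with $e_{ij}=\Den{T_{ij}}_\rho(p)$. In $\sL$, its extra hypothesis holds
by~\eqref{eq:typed}.
\item $\to_I$, with conclusion $\lambda x.s:U\to R$ and $x$ fresh. Let
$q\sqsupseteq p$ and $b\in\den U_\rho(q)$. By monotonicity, the induction
hypothesis applies at $q$ to $\sigma[x\mapsto b]$. It gives
$s\sigma[b/x]\Vdash\Den R_\rho(q)$. By Lemma~\ref{lem:real}(4),
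$(\lambda x.s\sigma)\,b\Vdash\Den R_\rho(q)$. Moreover
$\lambda x.s\sigma\in G((U\to R)\theta_q)$. In $\sN$ this follows by taking
$b=x$, and in $\sL$ it is~\eqref{eq:typed}. So
$\lambda x.s\sigma\in\den{U\to R}_\rho(p)$, and Lemma~\ref{lem:real}(2)
concludes.
\item $\forall_I$, with premise $t:\sum_i\alpha_i\cdot U_i$. Take $(h,q,\xi)$
from Lemma~\ref{lem:generic} and put $\rho'=\rho h[X\mapsto\xi]$. Since
$X\notin\FV(\Gamma)$ and $h(q)=p$, Lemma~\ref{lem:interp}(2) gives
$\den V_{\rho'}(q)=\den V_\rho(p)$ for every type $V$ of $\Gamma$. So the
induction hypothesis applies to $\rho'$, $q$ and the same $\sigma$. It yields
\[
t\sigma\Vdash\sum_i\alpha_i\cdot\eta(\den{U_i}_{\rho'}(q))
=\sum_i\alpha_i\cdot\eta(\den{\forall X.U_i}_\rho(p)).
\]
\end{itemize}
This covers all the rules.\qed

\subsection{Proof of Lemma~\ref{lem:decomp}}

Finitely many contexts always have a common lower bound, obtained by
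intersecting the types of shared variables. We also need two facts that are
standard for intersection types.

\medskip\noindent\emph{Fact 1.} If $\Gamma\vdash_0t:T$, and $\Gamma'$ gives each
free variable $x$ of $t$ a type $\le\Gamma(x)$, then $\Gamma'\vdash_0t:T$.

This follows by induction on the derivation, using $\mathit{sub}$ after $ax$.
The induction goes through because every premise of a rule of $\vdash_0$ types a
subterm of the term in its conclusion.

\medskip\noindent\emph{Fact 2.} Let $x$ be undeclared in $\Gamma$. If
$\Gamma\vdash_0u[b/x]:T$ and $\Gamma\vdash_0b:W_0$, then there is a unit type
$W$ such that $\Gamma\vdash_0b:W$ and $\Gamma,x:W\vdash_0u:T$.

We use induction on the first derivation. If its last rule is $\mathit{sub}$ or
$\cap_I$, apply the hypothesis to the premises. Intersect the resulting types of
$b$, use Fact~1, and reapply the rule. Suppose now that the last rule is neither
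of these. If $u=x$, the rule is $ax$ or $\to_I$, so $T$ is a unit type and we
take $W=T$. If $u$ is another variable or $\zero$, take $W=W_0$. Otherwise,
since $b$ is not a sum, the premises type terms $u'[b/x]$ for the corresponding
subterms $u'$ of $u$. We then proceed as for $\mathit{sub}$ and $\cap_I$. In the
case $\to_I$, Fact~1 also removes the bound variable from the context of $b$.

\medskip
We prove the lemma by induction on $(\nu(t),|t|)$.
\begin{itemize}
\item For a variable $x$, take the list $(1,x)$ and the context $x:\X$.
\item For $t=\lambda x.s$, take the list $(1,t)$. The induction hypothesis makes
$s$ typable, and by Fact~1 we may assume that its context declares $x$. Rule
$\to_I$ gives (a), and (b) is trivial.
\item For $\zero$, take the empty list. For $\alpha\cdot s$, scale the list of
$s$. For $s+r$, concatenate the two lists and take a lower bound of the two
contexts.
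\end{itemize}

Finally let $t=(s)\,r$. Let $(\alpha_i,f_i)_i$ and $(\beta_j,b_j)_j$ be the
lists of $s$ and $r$, and let $F^0_i$ and $V^0_j$ be the unit types given
by~(a). For each pair $(i,j)$ we define a context $\Gamma_{ij}$ and a list
$(\gamma_{ijk},b_{ijk})_k$.
\begin{itemize}
\item If $f_i$ is a variable $y$, take the context $y:V^0_j\to\Zero$ and the
empty list.
\item If $f_i=\lambda x.u$, then Lemma~\ref{lem:app}(2) gives
$\nu(u[b_j/x])<\nu(t)$ and $\Val(u[b_j/x])\subseteq\Val(t)$. Take the context
and the list that the induction hypothesis provides for $u[b_j/x]$.
\end{itemize}
Let $\Gamma_t$ be a lower bound of $\Gamma_s$, $\Gamma_r$ and all the
$\Gamma_{ij}$. Let the list of $t$ be
$(\alpha_i\beta_j\gamma_{ijk},b_{ijk})_{i,j,k}$. Property (a) holds by Fact~1.

For (b), let $\Gamma\le\Gamma_t$ and $\Gamma\vdash_0b_{ijk}:U_{ijk}$. Put
$T_{ij}=\sum_k\gamma_{ijk}\cdot U_{ijk}$. There are unit types $W_{ij}$ with
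\[
\Gamma\vdash_0f_i:W_{ij}\to T_{ij},\qquad\Gamma\vdash_0b_j:W_{ij}.
\]
Indeed, if $f_i$ is a variable, then $T_{ij}=\Zero$ and we take $W_{ij}=V^0_j$.
If $f_i=\lambda x.u$, then $\Gamma\vdash_0u[b_j/x]:T_{ij}$ by (b), and we use
Fact~2 and $\to_I$. Now put
\[
F_i=F^0_i\cap\bigcap_j(W_{ij}\to T_{ij}),\qquad
V_j=V^0_j\cap\bigcap_iW_{ij},
\]
omitting empty intersections. Rule $\cap_I$ gives $f_i:F_i$ and $b_j:V_j$.
Property (b) for $s$ and $r$ gives $s:\sum_i\alpha_i\cdot F_i$ and
$r:\sum_j\beta_j\cdot V_j$. Rule $\mathit{app}$ then gives
$\Gamma\vdash_0t:\sum_{i,j}\alpha_i\beta_j\cdot T_{ij}$, as required.\qed

\section{Detailed proofs for Section~\ref{sec:interp}}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\Delta\vdash t:T$. The first condition holds with $R=T$. For the second,
use $\sL$ with the context $\Delta$, a frame with one point $p$, and the
valuation
\[
\X\mapsto(\X,\{x\mid(x:\X)\in\Delta\}),\qquad\XX\mapsto(\XX,\emptyset).
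\]
Since $\Delta$ is atomic, Lemma~\ref{lem:adequacy} applies to the identity
substitution. It gives
\begin{equation}\label{eq:nf}
\nf(t)\in\Den T_\rho(p).
\end{equation}
The empty set is absorbing in $D$. So $\supp T$ contains no general variable,
and $\den{U_i}_\rho(p)$ is non-empty for each $U_i\in\supp T$. By
Lemma~\ref{lem:interp}(1), its elements have type $U_i$ in $\Delta$. The
description of $\alpha\cdot\eta(C)$ now turns~\eqref{eq:nf} into the second
condition.

Conversely, assume the second condition. The term
$\sum_{i,j}\beta_{ij}\cdot b_{ij}$ has type $T$, by $\alpha_I$ and $+_I$, or by
$\Zero_I$ if $n=0$. It reduces to $\nf(t)$, so $\Delta\vdash\nf(t):T$ by
Theorem~\ref{thm:sr}. This settles the case of a normal term $t$. In general,
the first condition and Theorem~\ref{thm:sr} make $R\preceq T$ a common type of
$\nf(t)$ and $t$. Lemma~\ref{lem:transfer} then gives $\Delta\vdash t:T$.
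\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Fix $i$. For $0\le k\le n$, let $\Delta_k=\{x_1:\X_1,\dots,x_k:\X_k\}$ and
$W_k=\X_{k+1}\to\dots\to\X_n\to\X_i$. We show by downward induction on $k$ that
\[
\Delta_k\vdash s:W_k\quad\text{implies}\quad
\nf(s)=\lambda x_{k+1}\dots x_n.x_i.
\]
For $k=n$, this is~\eqref{eq:nf}, since $\eta(\{x_i\})=\{x_i\}$.

Let $k<n$. By Theorem~\ref{thm:char}, $\nf(s)$ is a combination, with
coefficients summing to $1$, of normal basis terms $b$ such that
$\Delta_k\vdash b:W_k$. For each of them, $\Delta_{k+1}\vdash(b)\,x_{k+1}:W_{k+1}$.
So $\nf((b)\,x_{k+1})=\lambda x_{k+2}\dots x_n.x_i$ by the induction hypothesis.
If $b$ were a variable, this normal form would be an application. Hence
$b=\lambda x_{k+1}.u$ with $u$ normal, and $u=\lambda x_{k+2}\dots x_n.x_i$. All
the terms $b$ are therefore equal to the required one, and so is $\nf(s)$.

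By $\forall_E$ and the case $k=0$, the only normal term of type $E^n_i$ in the
empty context is $e^n_i$. Theorem~\ref{thm:char} now gives the first assertion.

For the second, $e^m_j$ has type $[T_1]\to\dots\to[T_m]\to[T_j]$. Rule $\to_E$,
with $A_j=T_j$, gives $(t)\,\sum_j\beta_j\cdot e^m_j$ the type
$\sum_j\beta_j\cdot T_j=\sum_i(\sum_j\alpha_{ij}\beta_j)\cdot E^n_i$. The first
assertion concludes.
\end{proof}

\end{document}
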